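\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{Ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\sg}{\sigma}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\alg}[1]{{#1}^{\mathrm{alg}}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frac}{Frac}
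\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Hilbert irreducibility for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H10; Secondary 03C60, 12E25, 37P55}

\begin{document}

\begin{abstract}
  We prove an analogue of Hilbert's irreducibility theorem for difference
  equations, linear or not. If an equation over a difference field \(K\)
  involves a difference indeterminate, the indeterminate can be replaced by
  an element of \(K\) without increasing the number of independent invariant
  functions. Here \(K\) has characteristic zero. It may be the function field
  of any birational map in dimension at least two with no invariant
  functions, or any non-constant finitely generated difference field with
  fixed field \(\mathbb{C}\).

  We deduce that Galois groups survive specialisation. This reduces the
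  inverse problem of difference Galois theory over \(K\) to a lifting problem
  for the group of components, and in particular realises every linear
  algebraic group whose group of components is cyclic. For non-linear
  equations, we show that orthogonality to the fixed field and primitivity
  survive as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{rational \(\sg\)-variety} over a difference field \((K,\sg)\) is a
geometrically irreducible variety \(V\) over \(K\), together with a dominant
rational map \(\phi:V\dto V^\sg\). It is the geometric form of the equation
\(\sg(y)=\phi(y)\). An \emph{invariant function}, or first integral, is a
rational function \(I\) on \(V\) with \(I^\sg\circ\phi=I\). For a linear
equation, Kamensky showed in~\cite{Kam} that the invariant functions cut out
the group of quantifier free automorphisms of the solutions over the fixed
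field. He also identified this group with a form of the Galois group of van
der Put and Singer~\cite{PS}. So an equation has a large Galois group exactly
when it has few invariant functions.

This leaves the problem of finding equations with few invariant functions
over a given field \(K\). They are easy to find over the field
\(K\langle t\rangle\) generated by a difference indeterminate. In the Galois
theory of polynomials one returns from \(K(t)\) to \(K\) by Hilbert's
irreducibility theorem. Our main result, theorem~\ref{thm:main}, does the same
for difference equations. It says that \emph{any rational \(\sg\)-variety over
\(K\langle t\rangle\) has a specialisation \(t\mapsto f\), with \(f\) in \(K\),
that has the same number of independent invariant functions}. It holds for
the function field of any birational map in dimension at least two without
invariant functions, over any field of characteristic zero. It also holds for
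every non-constant finitely generated difference field with uncountable fixed
field.

The difficulty is that no bound is available for the degree of an invariant
function of the specialised equation, so candidates cannot be excluded one
degree at a time. We use a local obstruction instead. Think of \(K\) as the
function field of a variety with a birational self-map, and choose a point
\(\xi\) of codimension two with a Zariski dense orbit. If \(f\) is
indeterminate at \(\xi\), then on the blow-up of \(\xi\) it becomes a free
variable. Along the orbit of \(\xi\) the equation is thus a control system,
whose input is varied during a finite interval of time. An invariant function
of any degree is regular at points far out on the orbit, in both directions,
so it does not register the variation. This forces it to come from the part
of the equation that the input cannot move.

The method needs two dimensions, either in the variety or supplied by
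transcendental constants. It does not prove the theorem for
\(\alg{\Q}(x)\), and we leave that case open.

The paper is arranged as follows. In section~\ref{sec:general} we state the
theorem and formulate the local obstruction, in terms of a valuation that we
call a probe. In section~\ref{sec:probes} we construct probes and finish the
proof.

Section~\ref{sec:galois} treats linear equations, when the fixed field is
algebraically closed. We show that Galois groups are attained under
specialisation, and that an embedding problem with connected kernel has a
proper solution whenever it has a weak one. Hence every linear algebraic group
\(G\) with \(G/G^0\) cyclic is a Galois group over \(K\). For some fields, such
as that of a H\'enon map, these are the only ones. For others, a Brauer class
can prevent \(G\) from occurring even though \(G/G^0\) occurs.

In section~\ref{sec:ACFA} we return to non-linear equations, and show that
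orthogonality to the fixed field and primitivity are preserved. Together they
yield minimal one-based types in ACFA. The outside results that we use are
stated in an appendix.

\subsection{History}
The inverse problem was studied by van der Put and Singer for \(C(x)\) with
the shift. They realised all connected groups when \(C=\mathbb{C}\), and
conjectured that the Galois groups are exactly the groups with \(G/G^0\)
cyclic. Feng~\cite{Feng1} transferred their results to any algebraically
closed \(C\), and has recently published a proof of the
conjecture~\cite{Feng2}. For the shift, therefore, we only obtain a new proof
over uncountable \(C\). Feng's argument uses the expansion at the fixed point
at infinity, whereas a general difference field comes with no such point. The
rational curve with prescribed tangent vectors that we use in~\ref{ssc:probes}
has a counterpart in~\cite{Feng2}. Comparing the two ends of an orbit is the
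idea behind Birkhoff's connection matrix, whose relation to the Galois group
is explained in~\cite{Etingof}.

For differential equations, connected groups were realised over all
non-constant fields of finite transcendence degree by Mitschi and
Singer~\cite{MS}, and over non-constant differentially finitely generated
fields by Singer, in the appendix to~\cite{FLLN}. Specialisation theorems for
Galois groups were proved by Hrushovski~\cite{DG} in the differential case, and
by Feng~\cite{Feng1} for the shift. They concern constant parameters in linear
equations. We know of no earlier theorem of this kind for non-linear
difference equations.

The binding groups of~\cite{Kam} were extended to rational \(\sg\)-varieties by
Kamensky and Moosa~\cite{KM}, whose framework we use. The quotient
of~\ref{ssc:quotient} is a birational version of the accessibility
decomposition of control theory (see~\cite{JS,AKM}). The combination of
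Hrushovski's theorem on Frobenius with \(p\)-adic interpolation,
in~\ref{ssc:birational}, is due to Amerik~\cite{Amerik}. The choice of
independent leading terms in~\ref{ssc:uncountable} is Ziglin's
lemma~\cite{Ziglin}.

\subsection{Notation and conventions}
Apart from some finite residue fields in~\ref{ssc:birational}, all fields have
characteristic zero. A difference field is a field with an automorphism
\(\sg\). We write \(C\) for the fixed field of \(K\).

If \((V,\phi)\) is a rational \(\sg\)-variety over \(K\), then
\(I\mapsto I^\sg\circ\phi\) is an endomorphism of \(K(V)\), which we also call
\(\sg\). Its fixed field is \(\Inv(V)\), and we put
\[
  \iota(V)=\trdeg(\Inv(V)/C).
\]
By lemma~\ref{lem:const}, \(\Inv(V)\) is finitely generated over \(C\) and
\(\iota(V)\le\dim V\). We have \(\iota(V)=0\) just when \(\Inv(V)=C\).

We put \(L=K\langle t\rangle=K(t_i: i\in\Z)\), where the \(t_i\) are
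\(r\)-tuples of indeterminates and \(\sg(t_i)=t_{i+1}\). The fixed field of
\(L\) is \(C\). A \emph{difference polynomial} is an element \(B\) of
\(K[t_i:i\in\Z]\). For \(f\in K^r\), its value \(B(f)\) is obtained by putting
\(t_i=\sg^if\). Differentials on a variety are taken relative to its base
field.

\section{Specialisation of invariant functions}\label{sec:general}
In this section we state the main theorem, and reduce it to the construction
of a certain valuation on \(K\). Our hypothesis on the base field is the
following.

\begin{Ass}\label{ass:K}
  One of these conditions holds:
  \begin{enumerate}[(A)]
    \item \(K\) is a finitely generated regular extension of \(C\), of
      transcendence degree at least \(2\).
    \item \(C\) is uncountable, and \(K\) is countably generated and not
      algebraic over \(C\).
  \end{enumerate}
\end{Ass}

Condition (B) covers \(\mathbb{C}(x)\) with a shift or a dilation of infinite
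order. It also covers the inversive closures of Mahler fields over
\(\mathbb{C}\), and fields that contain transformally transcendental elements.

A rational \(\sg\)-variety \(V\) over \(L\) specialises to a rational
\(\sg\)-variety \(V_f\) over \(K\), for every \(f\in K^r\) at which a suitable
difference polynomial does not vanish (see~\ref{ssc:models}).

\begin{thm}\label{thm:main}
  Assume~\ref{ass:K}. Given a finite set of rational \(\sg\)-varieties over
  \(K\langle t\rangle\) and a non-zero difference polynomial \(B\), there is
  \(f\in K^r\) with \(B(f)\ne0\) such that, for each \(V\) in the set, \(V_f\)
  is defined and
  \[
    \iota(V_f)=\iota(V).
  \]
\end{thm}

We give the proof for one \(V\). The construction of \(f\) will depend on \(V\)
only through two integers \(m,n\) and a ring \(R\). These can be chosen to
serve finitely many \(V\) at once.

\subsection{The autonomous quotient}\label{ssc:quotient}
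Since \(\sg\) is bijective on \(K\), we may renumber the \(t_i\) by a shift. We
may therefore choose \(m\) so that \(V\) and a transcendence basis of
\(\Inv(V)\) are defined over \(K(t_0,\dots,t_m)\), and \(\phi\) is defined over
\(K(t_0,\dots,t_{m+1})\). For \(n\ge m+2\), put
\[
  \Phi=\phi^{\sg^{n-1}}\circ\dots\circ\phi^\sg\circ\phi:V\dto V^{\sg^n},
\]
and let \(\tau=(\tau_1,\dots,\tau_\ell)\) list the coordinates of
\(t_{m+1},\dots,t_{n-1}\). These variables do not occur in \(V\) or in
\(V^{\sg^n}\). Hence \(\partial\Phi/\partial\tau_i\) makes sense as a tangent
vector to \(V^{\sg^n}\) at the point \(\Phi(v)\), for \(v\) general in \(V\).

\begin{prop}\label{prp:quotient}
  There are a rational \(\sg\)-variety \((Y,\psi)\) over \(K\) and a dominant
  equivariant map \(\pi:V\dto Y_L\), defined over \(K(t_0,\dots,t_m)\), such
  that:
  \begin{enumerate}
    \item \(\iota(Y)=\iota(V)\).
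    \item For all large \(n\), the vectors \(\partial\Phi/\partial\tau_i\)
      span the kernel of \(d\pi^{\sg^n}\).
  \end{enumerate}
\end{prop}
\begin{proof}
  Let \(M=L(V)\), and extend \(\sg\) to \(\alg{M}\). The extension is bijective,
  because \(M\) has finite transcendence degree over \(L\). Let
  \(F_0=K(t_0,\dots,t_m)(V)\), and let \(F_k=\sg^k(F_0)\subseteq M\) for
  \(k\ge0\). For \(j\le k\) we have
  \[
    F_k\subseteq F_j(t_{j+m+1},\dots,t_{k+m}),
  \]
  and the variables on the right are algebraically independent over
  \(F_0F_j\). So \(F_0\) is algebraically independent from \(F_k\) over \(F_j\).
  It follows that the numbers \(d_k=\trdeg(F_0F_k/F_k)\) are non-decreasing,
  and that the fields \(N_k=\alg{F_0}\cap\alg{F_k}\) are non-increasing. Take
  \(n\ge m+2\) beyond the point where both sequences become constant, and put
  \(N=N_n\).

  We have \(\sg(N)=\alg{F_1}\cap\alg{F_{n+1}}\supseteq N_{n+1}=N\). Both fields
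  are algebraically closed, of the same finite transcendence degree over
  \(K\). Hence \(\sg(N)=N\), and so \(\alg{F_n}\cap\alg{F_{2n}}=\sg^n(N)=N\).
  Now \(F_0\) has transcendence degree \(d_n=d_{2n}\) over each of \(F_n\),
  \(F_{2n}\) and \(F_nF_{2n}\). Thus the locus of a generating tuple of \(F_0\)
  over \(\alg{(F_nF_{2n})}\) is defined both over \(\alg{F_n}\) and over
  \(\alg{F_{2n}}\). It is therefore defined over \(N\), which shows that
  \begin{equation}\label{eq:indep}
    F_0\text{ and }F_n\text{ are algebraically independent over }N.
  \end{equation}

  Put \(E=N\cap M\). Automorphisms of \(\alg{M}\) over \(M\) preserve \(N\), so
  \(N=\alg{E}\). As \(M\) is purely transcendental over \(F_0\), we have
  \(E\subseteq F_0\). So \(E\) is a finitely generated regular extension of
  \(K\) with \(\sg(E)\subseteq E\). In other words, \(E=K(Y)\) for a rational
  \(\sg\)-variety \(Y\). The \(t_i\) with \(i>m\) are algebraically independent
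  over \(N\). Since \(\sg(N)=N\), so are all the \(t_i\) together. Hence the
  inclusion \(E\subseteq F_0\) defines a dominant equivariant map \(\pi\).

  An invariant function that lies in \(F_0\) also lies in \(F_n\), and hence in
  \(E\). By the choice of \(m\), this gives (1).

  For (2), let \(y_1,\dots,y_e\) be a transcendence basis of \(F_n\) over
  \(\sg^n(E)(t_n,\dots,t_{n+m})\), so that \(e=\dim V-\dim Y\).
  By~\eqref{eq:indep}, the \(y_j\) are algebraically independent over
  \(F=F_0(t_n,\dots,t_{n+m})\). They lie in \(F(\tau)\), so the matrix
  \((\partial y_j/\partial\tau_i)\) has rank \(e\). On the other hand, each
  \(\partial/\partial\tau_i\) vanishes on \(\sg^n(E)\subseteq F_0\). Thus the
  vectors \(\partial\Phi/\partial\tau_i\) lie in the \(e\)-dimensional kernel
  of \(d\pi^{\sg^n}\), and they span it.
\end{proof}

\subsection{Models}\label{ssc:models}
Fix \(n\) as in the proposition. The field \(L\) is the directed union of the
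rings
\[
  R=R_0[\,t_i,\ 1/\sg^i(B): i\in\Z\,],
\]
where \(R_0\subseteq K\) is the \(\Q\)-algebra generated by the \(\sg\)-orbits
of finitely many elements, and \(B\ne0\) has coefficients in \(R_0\). After
shrinking \(V\) and \(Y\), we extend them to smooth affine schemes over such a
ring, with \(\pi\) a smooth morphism. We do this using only
\(t_0,\dots,t_m\) for \(V\) and \(\pi\), only \(t_0,\dots,t_{m+1}\) for
\(\phi\), and none of the \(t_i\) for \(Y\) and \(\psi\).

Let \(\alpha\) be a ring homomorphism from \(R\) to a field. Specialising along
\(\alpha\circ\sg^k\) gives varieties \(V_k^\alpha\), \(Y_k^\alpha\) and maps
\(\phi_k,\psi_k,\pi_k\), for each \(k\in\Z\). The following conditions are
constructible and hold at the generic point. So, by enlarging \(R\), we may
assume that they hold for every \(\alpha\).
\begin{enumerate}[(S1)]
  \item The varieties \(V_k^\alpha\) and \(Y_k^\alpha\) are geometrically
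    irreducible, of the same dimensions as \(V\) and \(Y\). The maps
    \(\phi_k:V_k^\alpha\dto V_{k+1}^\alpha\),
    \(\psi_k:Y_k^\alpha\dto Y_{k+1}^\alpha\) and
    \(\pi_k:V_k^\alpha\to Y_k^\alpha\) are defined and dominant, and
    \(\pi_{k+1}\circ\phi_k=\psi_k\circ\pi_k\).
  \item Specialise \(\Phi\) by \(\alpha\), but keep \(\tau\) variable. The
    resulting map \(\Phi:V_0^\alpha\times\A^\ell\dto V_n^\alpha\) is regular at
    a general point of \(V_0^\alpha\times\{\alpha(\tau)\}\). At such a point
    its \(\tau\)-derivatives span the kernel of \(d\pi_n\).
\end{enumerate}
We may also assume that \(B\) is a multiple of the polynomial in the theorem.

If \(B(f)\ne0\), there is a homomorphism \(\alpha_f:R\to K\) that is the
identity on \(R_0\) and sends \(t_i\) to \(\sg^if\). It commutes with \(\sg\),
and it defines \(V_f\). By (S1), \(V_f\) maps dominantly and equivariantly to
\(Y\). Hence
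\[
  \iota(V_f)\ge\iota(Y)=\iota(V),
\]
and it remains to find \(f\) with \(\iota(V_f)\le\iota(Y)\).

There is some \(f_0\in K^r\) with \(B(f_0)\ne0\), and we fix one. Indeed,
\(\sg\) has infinite order, so its powers are linearly independent over \(K\).
The \(\Q\)-vector space \(\{(x,\sg x,\dots,\sg^jx):x\in K\}\) therefore contains
a \(K\)-basis of \(K^{j+1}\), and so it is Zariski dense.

\subsection{Probes}\label{ssc:probes}
For a prime number \(p\), consider the rational curve
\(P=(P_1,\dots,P_\ell)\) given by
\[
  P_i(u)=\frac{u-i}{u^{2\ell}-p}\prod_{1\le j\le\ell,\ j\ne i}(u-j)^2 .
\]
We have \(P(\infty)=0\). For \(i=1,\dots,\ell\) we have \(P(i)=0\), and
\(P'(i)\) is a non-zero multiple of the \(i\)-th basis vector.

\begin{definition}\label{def:probe}
  Let \(\Lambda\subseteq K\) be a local subring with \(\sg(\Lambda)=\Lambda\).
  Let \(f\in K^r\) be such that \(B(f)\ne0\) and
  \(\alpha_f(R)\subseteq\Lambda\). A \emph{probe} for \((\Lambda,f)\) is a
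  valuation ring \(O\) of \(K\), with residue map \(\rho:O\to\kappa(u)\), where
  \(u\) is transcendental over the field \(\kappa\). Writing
  \(O_\kappa=\rho^{-1}(\kappa)\), we require:
  \begin{enumerate}[(P1)]
    \item For each finite \(S\subseteq\Lambda\), we have
      \(\sg^k(S)\subseteq O_\kappa\) for infinitely many \(k>0\) and
      infinitely many \(k<0\).
    \item \(R_0\subseteq O_\kappa\), and \(\sg^kf\in O^r\) for all \(k\). There
      are \(c_k\in\kappa^r\), \(\lambda\in\kappa^\times\) and a prime \(p\),
      such that \(\rho(\sg^kf)=c_k\) for \(k\le m\) and for \(k\ge n\), and
      \[
        (\rho(\sg^{m+1}f),\dots,\rho(\sg^{n-1}f))
        =(c_{m+1},\dots,c_{n-1})+\lambda P(u).
      \]
    \item There is a homomorphism \(\alpha:R\to\kappa\) that agrees with
      \(\rho\) on \(R_0\) and sends each \(t_k\) to \(c_k\).
  \end{enumerate}
\end{definition}

In this situation \(V_f\) and \(Y\) have smooth models over \(\Lambda\). We
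denote their closed fibres by \(\bar V\) and \(\bar Y\). When \(\Lambda=K\),
these are just \(V_f\) and \(Y\).

\begin{prop}\label{prp:key}
  Suppose that \((\Lambda,f)\) has a probe. Let \(I\in\Inv(V_f)\) be regular at
  the generic point of \(\bar V\). Then its restriction \(\bar I\) to
  \(\bar V\) is algebraic over the function field of \(\bar Y\).
\end{prop}
\begin{proof}
  Suppose not. Then \(d\bar I\) does not vanish on the kernel of \(d\pi\). The
  models and \(I\) are defined over a finitely generated subring \(S\) of
  \(\Lambda\). Consider the points of \(\Spec S\) over which \(I\) is regular at
  the generic point of the fibre, and \(dI\) does not vanish on the kernel of
  \(d\pi\). They form an open set, which contains the image of the closed point
  of \(\Spec\Lambda\). After inverting a unit of \(\Lambda\), we may assume that
  this set is all of \(\Spec S\).

  By (P1), choose \(k^-<0\) and \(k^+>n\) with
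  \(\sg^{k^\pm}(S)\subseteq O_\kappa\). By (P2) and (P3), the residues of the
  elements \(\sg^k(B(f))\) are non-zero, since they are non-zero at \(u=1\). So
  \(\alpha_f(R)\subseteq O\), and we may specialise along
  \(\rho\circ\alpha_f:R\to\kappa(u)\). This homomorphism agrees with \(\alpha\)
  on \(R_0\), and on all the variables except \(\tau\). Hence, for \(k\le0\) and
  for \(k\ge n\), it gives the variety \(V_k^\alpha\) extended to \(\kappa(u)\).
  The composite maps
  \[
    \Psi^-:V_{k^-}^\alpha\dto V_0^\alpha,\qquad
    \Psi^+:V_n^\alpha\dto V_{k^+}^\alpha
  \]
  do not involve \(\tau\) either, so they are defined over \(\kappa\).

  By the choice of \(k^\pm\), the functions \(I^{\sg^{k^\pm}}\) reduce to
  rational functions \(I^\pm\) on \(V^\alpha_{k^\pm}\), defined over \(\kappa\).
  By the choice of \(S\), the function \(I^+\) is not algebraic over
  \(\kappa(Y^\alpha_{k^+})\).

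  Since \(I\) is invariant, the iterate of \(\phi\) from time \(k^-\) to time
  \(k^+\) pulls \(I^{\sg^{k^+}}\) back to \(I^{\sg^{k^-}}\). Each step has a
  dominant reduction, so this identity can be reduced by \(\rho\). With
  \(J=I^+\circ\Psi^+\) and \(c=\alpha(\tau)\), it becomes
  \[
    J\bigl(\Phi(\Psi^-(v),\,c+\lambda P(u))\bigr)=I^-(v).
  \]
  The right side does not depend on \(u\), and \(\Psi^-\) is dominant.
  Differentiating at \(u=i\), we find that \(dJ\) vanishes on
  \(\frac{\partial\Phi}{\partial\tau_i}(v,c)\), for general
  \(v\in V_0^\alpha\). By (S2), \(dJ\) vanishes on the kernel of \(d\pi_n\). So
  \(J\) is algebraic over \(\kappa(Y_n^\alpha)\). But \(\Psi^+\) covers a
  generically finite map \(Y_n^\alpha\dto Y_{k^+}^\alpha\). Therefore \(I^+\) is
  algebraic over \(\kappa(Y^\alpha_{k^+})\), a contradiction.
\end{proof}

\section{Construction of probes}\label{sec:probes}
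We now prove theorem~\ref{thm:main}, starting with the easier case (B). In
both cases \(f\) has the same shape. Let \(\tau_i\) be the coordinate of
\(t_{j(i)}\) that corresponds to the standard basis vector
\(\mathbf{e}_{\nu(i)}\) of \(K^r\). We take
\begin{equation}\label{eq:f}
  f=f_0+\sum_{i=1}^{\ell}\sg^{-j(i)}(b_i)\,\mathbf{e}_{\nu(i)},
\end{equation}
with \(b_i\in K\) such that \(\rho(b_i)=\lambda P_i(u)\), and
\(\sg^kb_i\in O_\kappa\) for \(k\ne0\). If \(R_0\) and the orbit of \(f_0\) lie in
\(O_\kappa\), this gives (P2).

\subsection{Uncountable fixed fields}\label{ssc:uncountable}
\begin{proof}[Proof of theorem~\ref{thm:main} in case (B)]
  Let \(z\in K\) be transcendental over \(C\). Periodic elements are algebraic
  over \(C\), so the \(\sg^kz\) are distinct. Let \(K_0\) be a countable
  difference subfield that contains \(R_0\), \(f_0\), \(z\) and generators of
  \(K\) over \(C\). Let \(C_0\) be its fixed field. Choose \(a,\epsilon\in C\)
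  algebraically independent over \(C_0\). By lemma~\ref{lem:const}, they are
  algebraically independent over \(K_0\). By the same lemma, \(\iota\) does not
  change under the extensions \(K_0\subseteq K_0(a)\) and
  \(K_0\subseteq K_0(a,\epsilon)\subseteq K\). We will find \(f\) in
  \(K_0(a,\epsilon)\), and we use that field as the base field from now on.

  Put \(u=(z-a)/\epsilon\), so that \(K_0(a,\epsilon)=K_0(u,\epsilon)\). Let
  \[
    \Lambda=K_0[a,\epsilon]_{(\epsilon)},\qquad
    O=K_0[u,\epsilon]_{(\epsilon)},\qquad \kappa=K_0 .
  \]
  Then \(\sg(\Lambda)=\Lambda\) and \(\rho(a)=z\). An element of \(\Lambda\) has
  the form \(g/h\), with \(g,h\in K_0[a,\epsilon]\) and \(h(a,0)\ne0\). The
  residue of \(\sg^kh\) is \(\sg^k(h(\sg^{-k}z,0))\), which is non-zero for all
  but finitely many \(k\). This proves (P1).

  Define \(f\) by~\eqref{eq:f}, with \(b_i=P_i(u)\) and \(p=2\). For \(k\ne0\),
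  the element \(\sg^ku=u+(\sg^kz-z)/\epsilon\) is not in \(O\), so
  \(\rho(\sg^kb_i)=P_i(\infty)=0\). Hence (P2) holds with \(c_k=\sg^kf_0\), and
  (P3) holds with \(\alpha=\alpha_{f_0}\). Also \(u\notin\Lambda\), so
  \(b_i\in\epsilon\Lambda\). Thus \(f\equiv f_0\) modulo \(\epsilon\Lambda\), and
  \(\alpha_f(R)\subseteq\Lambda\). We have a probe, and the closed fibres are
  \(V_{f_0}\) and \(Y\), over \(K_0(a)\).

  Let \(\OO\) be the local ring at the generic point of \(\bar V\). It is a
  discrete valuation ring with uniformiser \(\epsilon\), and reduction commutes
  with \(\sg\). Let \(e=\iota(V_f)\). Multiplying by powers of \(\epsilon\), we
  find invariant functions \(I_1,\dots,I_e\in\OO\) with
  \(\omega=dI_1\wedge\dots\wedge dI_e\ne0\). Choose them so that the order of
  \(\omega\) along \(\bar V\), which is non-negative, is as small as possible.

  We claim that the \(\bar I_j\) are algebraically independent over \(C_0(a)\).
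  Otherwise, let \(H(\bar I)=0\) be a relation of least degree. Some partial
  derivative, say \(\partial_1H\), does not vanish at \(\bar I\). Then
  \(H(I)/\epsilon\) is an invariant function in \(\OO\). Putting it in place of
  \(I_1\) lowers the order of \(\omega\) by one, which is impossible.

  By proposition~\ref{prp:key}, the \(\bar I_j\) are algebraic over
  \(K_0(a)(Y)\). They are invariant, so by lemma~\ref{lem:const} they are
  algebraic over the fixed field of \(K_0(a)(Y)\). Hence \(e\le\iota(Y)\).
\end{proof}

\subsection{Birational maps}\label{ssc:birational}
In case (A) there may be no spare constants, and the probe has to come from a
point of codimension two. Condition (P3) must hold along the whole orbit of
this point. We ensure this by keeping the orbit inside finitely many
\(p\)-adic discs.

\begin{proof}[Proof of theorem~\ref{thm:main} in case (A)]
  Write \(K=C(X)\), where \(X\) is smooth of dimension \(\delta\ge2\). Then
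  \(\sg(g)=g\circ s\), for a birational self-map \(s\) of \(X\). Fix a dense open
  \(X'\subseteq X\) on which \(s\) is an open immersion. Call a prime divisor
  \emph{periodic} if the orbit of its generic point is finite and stays in
  \(X'\). By lemma~\ref{lem:const}, \(s\) has no non-constant invariant
  function over \(\alg{C}\). So by fact~\ref{fct:cantat} there are finitely
  many periodic divisors.

  \emph{Step 1: an integral model.} Choose a non-empty affine open
  \(U\subseteq X\) that misses the periodic divisors and has \'etale
  coordinates \(z=(z_1,\dots,z_\delta)\). Shrink it so that the following
  functions are regular on it: finitely many elements whose orbits generate
  \(R_0\), the coefficients of \(B\), the coordinates of \(f_0\), and
  \(B(f_0)^{\pm1}\). Put \(U'=U\cap X'\cap s^{-1}(U)\).

  All this descends to a finitely generated subring \(D\subseteq C\), which we
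  may take to be smooth over \(\Z[1/2]\). We obtain a smooth affine
  \(D\)-scheme \(\UU\) with geometrically irreducible fibres, an open subscheme
  \(\UU'\) that meets every fibre, and an open immersion \(s:\UU'\to\UU\). The
  listed functions are regular on \(\UU\), and \(z\) is \'etale. Let
  \(C_0=\Frac D\), and let \(U_0\) be the generic fibre of \(\UU\).

  Choose a closed point of \(\Spec D\), of characteristic \(p\). By
  fact~\ref{fct:frob}, the fibre of \(\UU'\) over it has a geometric point
  \(\bar x\) whose image under \(s\) is its image under a power of Frobenius.
  The orbit of \(\bar x\) is then finite, and stays in \(\UU'\). Let \(\oo\) be
  the ring of integers in a finite unramified extension \(\mathfrak{k}\) of
  \(\Q_p\), whose residue field is a field of definition for \(\bar x\). The
  closed point lifts to an embedding \(D\to\oo\): lift \'etale coordinates on
  \(\Spec D\) to algebraically independent elements. The map \(s\) permutes the
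  points of \(\UU(\oo)\) that reduce into the orbit of \(\bar x\), and all these
  points lie in \(\UU'(\oo)\).

  \emph{Step 2: a wandering point.} The coordinates \(z\), translated and
  divided by \(p\), identify the residue disc of \(\bar x\) with \(\oo^\delta\).
  An iterate of \(s\) preserves this disc. It is given there by convergent
  power series, which reduce modulo \(p\) to an invertible affine map. So a
  further iterate \(s^w\) is the identity modulo \(p\). By
  fact~\ref{fct:poonen}, for each \(Q\) in the disc the sequence
  \(k\mapsto z_1(s^{wk}Q)\) is interpolated by a convergent power series on
  \(\Z_p\).

  Since \(\sg^wz_1\ne z_1\), the condition \(z_1(s^wQ)\ne z_1(Q)\) defines a
  non-empty open subset of the disc. Choose \(Q\) in it, with \(z_1(Q)\) and
  \(z_2(Q)\) algebraic over \(\Q\), and the other coordinates algebraically
  independent over \(C_0\). The image \(\eta\) of \(Q\) in \(U_0\) has
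  codimension two, and \(Q\) embeds \(\kappa_0=C_0(\eta)\) in \(\mathfrak{k}\).

  The point \(\eta\) is not periodic. If it were, infinitely many of the
  numbers \(z_1(s^{wk}Q)\) would be roots of the minimal polynomial of
  \(z_1(Q)\). But by Strassmann's theorem a non-constant convergent series
  takes each value only finitely often.

  Let \(\xi\) be a point of codimension two of \(U\) lying over \(\eta\). The
  points \(\xi_k=s^k\xi\), for \(k\in\Z\), are distinct and lie in \(U'\). We
  claim that \(\{\xi_k:k>0\}\) is Zariski dense in \(U\). Otherwise its closure
  has components of codimension one, as it contains infinitely many points of
  codimension two. Each of these components contains a dense set of the
  \(\xi_k\). So they meet \(U'\), and \(s\) permutes them. They are then periodic
  divisors, contrary to the choice of \(U\). The same argument with \(s^{-1}\)
  shows that \(\{\xi_k:k<0\}\) is dense.

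  \emph{Step 3: the probe.} Let \(g,h\in\OO(\UU)\) generate the maximal ideal
  at \(\eta\), and hence at \(\xi\). Put \(u=g/h\) and \(\kappa=C(\xi)\). Let
  \(O\) be the valuation ring of the order of vanishing at \(\xi\). Its residue
  field is \(\kappa(u)\). If a function \(b\) is regular at \(\xi_k\), then
  \(\sg^kb\) is regular at \(\xi\), so \(\sg^kb\in O_\kappa\). By step 2, (P1)
  holds for \(\Lambda=K\). Moreover,
  \[
    \rho(\sg^kb)=b(s^kQ)\in\kappa_0\cap\oo
    \qquad\text{for all }b\in\OO(\UU),\ k\in\Z .
  \]
  In particular \(R_0\) and the orbit of \(f_0\) lie in \(O_\kappa\).

  The indeterminacy locus of \(u:U_0\dto\PP^1\) has codimension at least two.
  So it contains \(s^k\eta\) only for \(k\) in a finite set \(\Sigma\), and
  \(0\in\Sigma\). Define \(P\) using the prime \(p\) of step 1. As
  \(\mathfrak{k}\) is unramified, \(P_i\) has no pole on the compact set
  \(\PP^1(\mathfrak{k})\). For \(k\notin\Sigma\), it follows that
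  \(\sg^k(P_i(u))\in O_\kappa\), with residue \(P_i(u(s^kQ))\in\kappa_0\). These
  residues are \(p\)-adically bounded.

  Choose \(\chi\in\OO(\UU)\) that vanishes at \(s^k\eta\) for all non-zero
  \(k\in\Sigma\), but not at \(\eta\). Replacing \(\chi\) by a power, we may
  assume that \(\sg^k(\chi P_i(u))\) lies in the maximal ideal of \(O\) for
  these \(k\). Multiplying \(\chi\) by a power of \(p\), we may then assume that
  the elements \(b_i=\chi P_i(u)\) satisfy
  \[
    \rho(\sg^kb_i)\in\kappa_0\cap p\oo\qquad\text{for all }k\ne0 .
  \]

  Define \(f\) by~\eqref{eq:f}. Then (P2) holds with \(\lambda=\chi(Q)\ne0\), and
  with \(c_k\in\kappa_0^r\) congruent to \(f_0(s^kQ)\) modulo \(p\oo\). Apply
  \(\rho\) to the coefficients of \(\sg^k(B)\), and evaluate at the \(c_j\). The
  result is congruent to \(B(f_0)(s^kQ)\), which is a unit of \(\oo\). This
  proves (P3). It also shows that \(B(f)\) has a non-zero residue, so
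  \(B(f)\ne0\).

  By proposition~\ref{prp:key}, every invariant function on \(V_f\) is algebraic
  over \(K(Y)\). By lemma~\ref{lem:const}, it is algebraic over \(\Inv(Y)\).
  Hence \(\iota(V_f)\le\iota(Y)\).
\end{proof}

\section{The case of linear equations}\label{sec:galois}
In this section we assume~\ref{ass:K}, and also that \(C\) is algebraically
closed. The letter \(G\) stands for a linear algebraic group over \(C\).

A \emph{\(\sg\)-torsor} for \(G\) over \(K\) is a right \(G\)-torsor \(T\) over
\(K\), together with a \(G\)-equivariant isomorphism \(\phi:T\to T^\sg\). If
\(G\subseteq\GL_d\), then \(T\times^G\GL_d\) is trivial as a torsor, and so it
is the set of fundamental matrices of a linear equation \(\sg(y)=Ay\).

We recall what we need from~\cite[Chapter~1]{PS}. A \(\sg\)-torsor \(T\) has a
Galois group \(H=\Gal(T)\). This is a closed subgroup of \(G\), determined up to
conjugacy, and its formation commutes with homomorphisms \(G\to G'\). We have
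\(T\cong Z\times^HG\), where \(Z\) is the spectrum of the Picard-Vessiot ring.
For an affine \(C\)-variety \(W\), every \(\sg\)-stable ideal of
\(K[Z]\otimes C[W]\) is generated by elements of \(C[W]\). Applying this to
ideals of denominators, we see that the \(\sg\)-invariant rational functions on
\(Z\times W\) come from \(W\). So if \(G\) acts on \(W\), the invariant functions
on \(T\times^GW=Z\times^HW\) are the elements of \(C(W)^H\). Taking \(W=G\) and
\(W=\GL_d\) gives
\begin{gather}
  \Gal(T)=G\iff K(T)^\sg=C,\label{eq:full}\\
  \iota(T\times^G\GL_d)=d^2-\dim\Gal(T).\label{eq:dim}
\end{gather}
Here \(K(T)\) is the total ring of fractions. The same holds over \(L\).

\subsection{Specialisation and the inverse problem}
\begin{thm}\label{thm:galois}
  Let \(T\) be a \(\sg\)-torsor over \(K\langle t\rangle\); for instance, a
  linear difference equation. Then there is \(f\in K^r\) such that \(T_f\) is
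  defined and has the same Galois group as \(T\). We may take \(f\) outside the
  zero set of any given non-zero difference polynomial.
\end{thm}
\begin{proof}
  We may assume that \(\Gal(T)=G\subseteq\GL_d\). Away from the zeros of some
  difference polynomial, \(T_f\) is a \(\sg\)-torsor for \(G\). Apply
  theorem~\ref{thm:main} to \(T\times^G\GL_d\). By~\eqref{eq:dim}, we obtain
  \(f\) such that \(\Gal(T_f)\) contains \(G^0\).

  It remains to treat the finite \(L\)-scheme \(T/G^0\). It is defined over some
  \(K(t_a,\dots,t_b)\). Being isomorphic to its transforms, it is also defined
  over \(K(t_{a+j},\dots,t_{b+j})\), where \(j>b-a\). The algebraic closures of
  these two fields are linearly disjoint over \(\alg{K}\), so \(T/G^0\) splits
  over \(L\alg{K}\). Hence \(T/G^0=T'_L\), where \(T'\) is the spectrum of the
  algebraic closure of \(K\) in \(L[T/G^0]\). This subalgebra is stable under
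  \(\sg\) and under \(G\), so \(T'\) is a \(\sg\)-torsor for \(G/G^0\).
  By~\eqref{eq:full}, \(\Gal(T')=G/G^0\). Away from the zeros of a further
  difference polynomial, we have \(T_f/G^0\cong T'\). Then \(\Gal(T_f)\) maps
  onto \(G/G^0\).
\end{proof}

\begin{thm}\label{thm:embedding}
  Let \(N\) be a connected closed normal subgroup of \(G\). Let \((T,\phi)\) be a
  \(\sg\)-torsor for \(G\) over \(K\), with \(\Gal(T/N)=G/N\). Then there is
  another \(\sg\)-structure on \(T\), inducing the same structure on \(T/N\),
  whose Galois group is \(G\).
\end{thm}
\begin{proof}
  The \(G\)-equivariant automorphisms of \(T\) over \(T/N\) form an algebraic
  group \(N'\) over \(K\). It is a form of \(N\), and \(N'\backslash T=T/N\).
  Being connected and linear, \(N'\) is unirational over
  \(K\)~\cite[18.2]{Borel}. Choose a dominant map \(\theta:\A^r\dto N'\), and
  give \(T_L\) the structure \(\phi\circ\theta(t_0)\). By
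  theorem~\ref{thm:galois} and~\eqref{eq:full}, it suffices to show that every
  invariant function \(I\in L(T)\) lies in \(C\). Such a function satisfies
  \[
    I^\sg\circ\phi\circ\theta(t_0)=I .
  \]
  Suppose that the largest index \(b\) such that \(I\) involves \(t_b\) is
  non-negative. Then the left side involves \(t_{b+1}\), and the right side
  does not. Suppose that the smallest such index \(a\) is negative. Then the
  right side involves \(t_a\), and the left side does not. So \(I\in K(T)\).
  The equation now says that \(I\circ\theta(t_0)^{-1}\) does not depend on
  \(t_0\). As \(\theta\) is dominant, \(I\) is fixed by \(N'\). Hence
  \(I\in K(T/N)^\sg=C\).
\end{proof}

\begin{cor}\label{cor:inverse}
  The group \(G\) is a Galois group over \(K\) if and only if some
  \(\sg\)-torsor \(T\) for \(G\) has \(\Gal(T/G^0)=G/G^0\). In particular:
  \begin{enumerate}
    \item Every \(G\) with \(G/G^0\) cyclic is a Galois group over \(K\).
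    \item A semidirect product \(G^0\rtimes F\), with \(F\) finite, is a Galois
      group over \(K\) if and only if \(F\) is.
    \item Suppose that no positive power of \(\sg\) extends to a proper finite
      extension of \(K\). Then the Galois groups over \(K\) are exactly the
      groups in (1).
  \end{enumerate}
\end{cor}
\begin{proof}
  The criterion is theorem~\ref{thm:embedding} with \(N=G^0\).

  For (1), let \(g\in G(C)\) generate \(G/G^0\), and let \(T\) be given by
  \(\sg(y)=gy\). Then \(K(T/G^0)\) is a product of copies of \(K\), permuted
  cyclically. The coordinates of an invariant element are periodic, so they
  lie in \(C\) and are equal. Now apply~\eqref{eq:full}.

  For (2), induce a \(\sg\)-torsor from \(F\) to \(G\).

  For (3), suppose that \(\Gal(T)=G\). By~\eqref{eq:full}, \(\sg\) permutes the
  points of \(T/G^0\) transitively. A power of \(\sg\) acts on their residue
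  fields, so they are \(K\)-rational. Thus \(G/G^0\) acts on them simply
  transitively, and commutes with a transitive permutation. It is therefore
  cyclic.
\end{proof}

\subsection{Some examples}
\begin{example}
  Let \(K=C(x,y)\), with \(\sg(x)=y\) and \(\sg(y)=y^2+c-x\), where \(c\in C\).
  This H\'enon map has no periodic curve in \(\A^2\)~\cite{BS}. So its fixed
  field is \(C\), and (A) holds. If a power of \(\sg\) extends to a finite
  extension of \(K\), the branch curve of that extension in \(\A^2\) is
  periodic, hence empty. The extension is then trivial. So the Galois groups
  over \(K\) are exactly the \(G\) with \(G/G^0\) cyclic.
\end{example}

\begin{example}
  In general, the group \(G/G^0\) alone does not decide whether \(G\) occurs.
  Let \(K=C(x_1,x_2,x_3)\), with \(\sg\) multiplying the variables by \(2\),
  \(3\) and \(5\). There is no periodic hypersurface in the torus
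  \(\mathbb{G}_m^3\), so (A) holds, and \(\sg(b)/b\) is constant only when \(b\)
  is a constant times a monomial. Hence the diagonal equation with entries
  \(\sqrt2,\sqrt3,\sqrt5,-1\) has Galois group \(F=(\Z/2)^4\).

  Let \(G\subseteq\GL_4\) be generated by the scalars and the tensor products of
  two Pauli matrices. Then \(G^0=\mathbb{G}_m\) and \(G/G^0=F\), and the
  commutator pairing on \(F\) is non-degenerate. Suppose that \(\Gal(T)=G\). The
  cover \(T/G^0\) has a periodic branch locus, so it is \'etale over the torus.
  Its monodromy group \(F_0\subseteq F\) therefore has at most three generators.
  As \(\sg\) permutes the components transitively, \(F/F_0\) is cyclic. So
  \(F_0\) has order \(8\), and the components have function field
  \(K(\sqrt{x_1},\sqrt{x_2},\sqrt{x_3})\).

  Isotropic subgroups of \(F\) have order at most \(4\), so the pairing does not
  vanish on \(F_0\). The obstruction to lifting \(T/G^0\) to a \(G\)-torsor is
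  thus a non-empty product of distinct quaternion symbols \((x_i,x_j)\), with
  \(i<j\). Such a product is non-trivial in the Brauer group of
  \(C((x_1))((x_2))((x_3))\). This contradiction shows that \(G\) is not a Galois
  group over \(K\), although \(G/G^0\) is.
\end{example}

\section{Non-linear equations and ACFA}\label{sec:ACFA}
We keep assumption~\ref{ass:K}, but no longer require \(C\) to be algebraically
closed. As a first illustration, a forcing term is always enough to destroy
all first integrals.

\begin{cor}
  Let \(F\in K(y_0,\dots,y_{d-1})\) involve \(y_0\). Then there is \(f\in K\) such
  that the equation
  \[
    \sg^d(y)=F(y,\sg y,\dots,\sg^{d-1}y)+f
  \]
  has no invariant function outside \(C\).
\end{cor}
\begin{proof}
  Consider the equation with \(t_0\) in place of \(f\). An invariant function is
  equal to its images under powers of \(\sg\), so it lies in
  \(K(t_0,t_1,\dots)(y_0,\dots,y_{d-1})\). This is the field generated over \(K\)
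  by the algebraically independent elements \(\sg^iy_0\), for \(i\ge0\), and its
  fixed field is \(C\). Now apply theorem~\ref{thm:main}.
\end{proof}

Applying the theorem to varieties built from \(V\) gives finer information.
Let \(V\) be a rational \(\sg\)-variety of dimension \(d\ge1\) over a difference
field \(k\). We say that \(V\) is \emph{orthogonal to the fixed field} if
\(\iota(V^j)=0\) for all \(j\). By fact~\ref{fct:KM}, this agrees with the model
theoretic notion.

A \emph{web} of rank \(e\) on \(V\) is a finite non-empty set \(\DD\) of
\(e\)-dimensional subspaces of the tangent space at the geometric generic
point, stable under the Galois group of \(k(V)\). It is \emph{invariant} if
\(\phi^*\DD^\sg=\DD\). A member of \(\DD\) is \emph{algebraic} if its annihilator
is spanned by differentials of elements of \(\alg{k(V)}\). This property is
unaffected by Galois conjugation, by \(\sg\), and by generically finite maps.
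We call \(V\) \emph{primitive} if it has no invariant web of rank \(0<e<d\) all
of whose members are algebraic. This rules out invariant fibrations for all
iterates, even on finite covers.

\begin{thm}\label{thm:minimal}
  Let \(V\) be a rational \(\sg\)-variety of dimension \(d\ge1\) over
  \(K\langle t\rangle\). There is \(f\in K^r\) with the following properties.
  \begin{enumerate}
    \item If \(V\) is orthogonal to the fixed field, then so is \(V_f\).
    \item If \(V\) is primitive, then so is \(V_f\).
    \item If both hold, then in any model of ACFA containing \(K\), the type
      over \(K\) of any Zariski generic solution of \(V_f\) is one-based and has
      SU-rank \(1\).
  \end{enumerate}
\end{thm}
\begin{proof}
  Let \(\FF\) be the bundle of frames of the tangent bundle of \(V\). The
  differential of \(\phi\) makes it a rational \(\sg\)-variety, with a commuting
  action of \(\GL_d\). Write \(\Inv(\FF)=C(W)\), and let \(q:\FF\dto W_L\) be the
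  corresponding dominant map. The group \(\GL_d(C)\) acts birationally on \(W\),
  and \(q\) is equivariant.

  Choose \(m\) so that \(V\) and \(q\) are defined over \(K(t_0,\dots,t_m)\), after
  a shift. Choose \(B\) so that, for each \(K\)-homomorphism \(\alpha\) from
  \(K[t_i,1/\sg^i(B):i\in\Z]\) to a field, (S1) holds and the specialised maps
  \(q_k:\FF_k^\alpha\dto W\) are defined and dominant. They are then equivariant,
  and \(q_{k+1}\circ d\phi_k=q_k\). Take \(f\) from theorem~\ref{thm:main},
  applied to \(V^{d+3}\), \(\FF\) and \(B\).

  \begin{enumerate}
    \item This follows from fact~\ref{fct:KM}.

    \item Suppose that \(\DD\) is an invariant web on \(V_f\), of rank
      \(0<e<d\), with algebraic members. Write its members in the generic
      frame. We get a finite subscheme of the Grassmannian \(\Gr(e,d)\), defined
      over \(\Inv(\FF_f)\). By the choice of \(f\), this field is algebraic over
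      \(C(W)\). Let \(\Gamma\) be the union of the conjugates of the subscheme
      over \(C(W)\). It is stable under \(\GL_d(C)\), acting on both \(W\) and
      the Grassmannian.

      For any \(\alpha\) and \(k\), the pull-back of \(\Gamma\) by \(q_k\) is
      stable under \(\GL_d(C)\), which is Zariski dense in \(\GL_d\). So it
      descends to a web \(\DD_k^\alpha\) on \(V_k^\alpha\), and
      \(\phi_k^*\DD_{k+1}^\alpha=\DD_k^\alpha\). The inclusion into \(L\) gives
      an invariant web \(\DD'\) on \(V\). The homomorphism \(\alpha_f\) gives a web
      \(\DD''\supseteq\DD\) on \(V_f\).

      Now let \(\alpha\) send \(t_i\) to \(t_i\) for \(i\le m\), and to \(\sg^if\)
      for \(i>m\). It does not kill any \(\sg^i(B)\), since it specialises
      further to \(\alpha_f\). At time \(0\) it gives \((V,\DD')\). At time
      \(m+1\) it gives the base change to \(L\) of the \(\sg^{m+1}\)-transform of
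      \((V_f,\DD'')\). The composite of the \(\phi_k\) is generically finite, and
      pulls the second web back to the first. So \(\DD'\) has an algebraic
      member. Its algebraic members form an invariant web, and \(V\) is not
      primitive.

    \item Let \(a\) be a generic solution. The model theoretic algebraic closure
      of \(K\) and \(a\) is \(\alg{K(a)}\). Suppose that an algebraically closed
      difference field \(N\) lies strictly between \(\alg{K}\) and
      \(\alg{K(a)}\). It has finitely many conjugates over \(K(a)\). The map
      \(\sg\) takes them bijectively to the conjugates of \(N\) over
      \(\sg(K(a))\), and these include the former. So \(\sg\) permutes them.
      Their differentials define an invariant web with algebraic members,
      contrary to (2). Hence there is no such \(N\).

      By (1) and fact~\ref{fct:CH}, the type of \(a\) is one-based. So for any
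      algebraically closed difference field \(K'\supseteq K\), the element \(a\)
      is independent from \(K'\) over \(K'\cap\alg{K(a)}\). This intersection is
      either \(\alg{K}\) or \(\alg{K(a)}\). Thus every forking extension of the
      type is algebraic.\qedhere
  \end{enumerate}
\end{proof}

\appendix
\section{Background}\label{sec:app}
\subsection{Constants}
The next lemma is standard. We include the proof because \(\sg\) need not be
surjective on \(K(V)\).

\begin{lemma}\label{lem:const}
  Let \(M\subseteq M'\) be fields with compatible endomorphisms \(\sg\).
  \begin{enumerate}
    \item \(M\) and \((M')^\sg\) are linearly disjoint over \(M^\sg\).
    \item An element of \((M')^\sg\) that is algebraic over \(M\) is algebraic
      over \(M^\sg\).
    \item Let \(C_1\subseteq M^\sg\) be a subfield, and let \(C_2\) be an
      extension of \(C_1\) on which \(\sg\) acts trivially. If
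      \(M\otimes_{C_1}C_2\) is a domain, then the fixed field of its fraction
      field is \(\Frac(M^\sg\otimes_{C_1}C_2)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), take a shortest linear relation over \(M\) between fixed elements,
  with one coefficient equal to \(1\). Subtracting it from its transform gives
  a shorter relation, so its coefficients are fixed. Part (2) follows from (1).
  For (3), the denominators of a fixed element form a \(\sg\)-stable ideal of
  \(M\otimes C_2\). Write its elements in a basis of \(C_2\) over \(C_1\). By the
  same argument, a shortest non-zero element with one coefficient \(1\) is
  fixed. The corresponding numerator is then fixed as well.
\end{proof}

\subsection{Algebraic dynamics}
\begin{fact}[\cite{Cantat}; in this form, {\cite[Theorem~1.1]{BMT}}]
  \label{fct:cantat}
  Let \(X\) be a variety over an algebraically closed field of characteristic
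  zero. Let \(X'\subseteq X\) be dense and open, and let \(s:X'\to X\) be a
  dominant morphism. If infinitely many hypersurfaces \(H\) satisfy
  \(s^{-1}(H)=H\cap X'\) as schemes, then \(s\) has a non-constant invariant
  rational function.
\end{fact}

\begin{fact}[\cite{Frob}; see also {\cite[Theorem~0.1]{Varshavsky}}]
  \label{fct:frob}
  Let \(X\) be a geometrically irreducible variety over \(\mathbb{F}_q\). Let
  \(\Gamma\subseteq X\times X\) be a geometrically irreducible locally closed
  subvariety, with dominant projections. Then \(\Gamma\) meets the graph of the
  \(q^j\)-power Frobenius for all large \(j\).
\end{fact}

\begin{fact}[{\cite[Theorem~1]{Poonen}}]\label{fct:poonen}
  Let \(\oo\) be the ring of integers of a finite extension of \(\Q_p\), with
  \(p>2\). Let \(F\) be a self-map of \(\oo^\delta\) given by convergent power
  series over \(\oo\), congruent to the identity modulo \(p\). Then there is a
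  tuple of convergent power series \(H(x,k)\) over \(\oo\), with
  \(H(x,k)=F^k(x)\) for all integers \(k\ge0\).
\end{fact}

\subsection{Model theory}
Both facts below concern characteristic zero. By lemma~\ref{lem:const}(2),
\(\iota\) does not change when the base field is replaced by its algebraic
closure.

\begin{fact}[\cite{KM}]\label{fct:KM}
  Let \(V\) be a rational \(\sg\)-variety of dimension \(d\) over an
  algebraically closed difference field. The following are equivalent: the
  generic type of \(V\) is non-orthogonal to the fixed field; \(\iota(V^j)>0\)
  for some \(j\); \(\iota(V^{d+3})>0\).
\end{fact}

The last fact combines the semi-minimal analysis of types of finite rank with
the dichotomy theorem.

\begin{fact}[{\cite[Sections~4 and~5]{CH}}]\label{fct:CH}
  Let \(k\) be an algebraically closed difference field, and let \(a\) be a
  non-algebraic tuple of finite rank over \(k\), in a model of ACFA. Then there
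  is \(b\in\operatorname{acl}(ka)\), not algebraic over \(k\), whose type over
  \(k\) is either one-based or non-orthogonal to the fixed field.
\end{fact}

\begin{thebibliography}{99}
\bibitem{Amerik} E. Amerik, \emph{Existence of non-preperiodic algebraic points
  for a rational self-map of infinite order}, Math. Res. Lett. 18 (2011).
\bibitem{AKM} E. Aranda-Bricaire, \"U. Kotta and C. H. Moog,
  \emph{Linearization of discrete-time systems}, SIAM J. Control Optim. 34
  (1996), 1999--2023.
\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of
  \(\mathbb{C}^2\): currents, equilibrium measure and hyperbolicity}, Invent.
  Math. 103 (1991).
\bibitem{BMT} J. Bell, R. Moosa and A. Topaz, \emph{Invariant hypersurfaces},
  arXiv:1812.08346.
\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second edition,
  Springer, 1991.
\bibitem{Cantat} S. Cantat, \emph{Invariant hypersurfaces in holomorphic
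  dynamics}, Math. Res. Lett. 17 (2010).
\bibitem{CH} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference
  fields}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{Etingof} P. Etingof, \emph{Galois groups and connection matrices of
  \(q\)-difference equations}, Electron. Res. Announc. Amer. Math. Soc. 1
  (1995).
\bibitem{Feng1} R. Feng, \emph{Difference Galois groups under specialization},
  arXiv:1708.07944.
\bibitem{Feng2} R. Feng, \emph{Inverse problem in difference Galois theory},
  arXiv:2611.11397.
\bibitem{FLLN} J. Freitag, O. Le\'on S\'anchez, W. Li and J. Nagloo, \emph{On
  the number of independent solutions of algebraic differential equations},
  with an appendix by M. F. Singer, arXiv:2603.12387.
\bibitem{DG} E. Hrushovski, \emph{Computing the Galois group of a linear
  differential equation}, Banach Center Publ. 58 (2002).
\bibitem{Frob} E. Hrushovski, \emph{The elementary theory of the Frobenius
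  automorphisms}, arXiv:math/0406514.
\bibitem{JS} B. Jakubczyk and E. D. Sontag, \emph{Controllability of nonlinear
  discrete-time systems: a Lie-algebraic approach}, SIAM J. Control Optim. 28
  (1990).
\bibitem{Kam} M. Kamensky, \emph{Definable groups of partial automorphisms},
  arXiv:math/0607718.
\bibitem{KM} M. Kamensky and R. Moosa, \emph{Binding groups for algebraic
  dynamics}, arXiv:2405.06092.
\bibitem{MS} C. Mitschi and M. F. Singer, \emph{Connected linear groups as
  differential Galois groups}, J. Algebra 184 (1996).
\bibitem{Poonen} B. Poonen, \emph{\(p\)-adic interpolation of iterates}, Bull.
  Lond. Math. Soc. 46 (2014).
\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois theory of difference
  equations}, Lecture Notes in Math. 1666, Springer, 1997.
\bibitem{Varshavsky} Y. Varshavsky, \emph{Intersection of a correspondence with
  a graph of Frobenius}, arXiv:1405.6381.
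\bibitem{Ziglin} S. L. Ziglin, \emph{Branching of solutions and nonexistence of
  first integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. 16 (1982).
\end{thebibliography}

\end{document}
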